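\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\bP{{\bf P}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\cT{{\cal T}}
\def\cH{{\cal H}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dv{\mathop{\rm div}}
\def\endproof{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Markovian Solutions to Discontinuous ODEs\\ in Several Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bounded Borel vector field $f$ in any dimension, we look for a
time-homogeneous Markov process whose sample paths solve $\dot x=f(x)$
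and spend no time in sets of measure zero. We prove that such a process,
starting from almost every point, exists if and only if the continuity
equation has one positive solution which does not concentrate. No
regularity or uniqueness is assumed. In particular, every bounded
divergence-free field generates such a process, and on the torus it can
be chosen nearly incompressible. It can be chosen exactly incompressible
if the field is continuous and its set of zeroes has a thin boundary.
\end{abstract}

\section{Introduction}
\label{s:1}

Let $\Omega$ be either $\R^d$ or the torus $\T^d$, and consider the system
\begin{equation}\label{ode}
\dot x~=~f(x).
\end{equation}
Solutions are understood in the Carath\'eodory sense, so that
$x(t)=x(0)+\int_0^tf(x(s))\,ds$. Our only standing assumption is
\begin{itemize}
\item[{\bf (A)}] {\it The vector field $f:\Omega\mapsto\R^d$ is bounded and
Borel measurable.}
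\end{itemize}
Many solutions can then issue from one point, and E and Vanden-Eijnden
\cite{EV} proposed to replace the flow by a probability distribution on
these solutions. For scalar equations, Bressan, Mazzola and Nguyen
\cite{BMN1,BMN2} studied the structure and the approximation of the
generalized flows which are Markov processes. Their analysis rests on the
order of the real line. In higher dimension even the existence of such a
process is a problem, as soon as one asks that it should not squeeze sets
of positive measure into null sets. The aim of this paper is to give a
necessary and sufficient condition for existence.

Fix a finite positive Borel measure $m$ on $\Omega$. In the main case, $m$ has the
same null sets as Lebesgue measure. We write $X_t$ for the coordinate
process on $C(\R_+;\Omega)$. Given probability measures $\bP_x$ on this
space and a finite measure $\sigma$ on $\Omega$, we set
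$\bP_\sigma=\int\bP_x\,d\sigma(x)$ and call $\sigma P_t$ the distribution of
$X_t$ under $\bP_\sigma$.

\begin{definition}\label{d:1}
A Borel family of probability measures $(\bP_x)_{x\in\Omega}$ is a
{\bf regular Markov flow} for (\ref{ode}), relative to $m$, if the following holds.
\begin{itemize}
\item[(i)] For $m$-a.e.~$x$, the measure $\bP_x$ is concentrated on
solutions of (\ref{ode}) starting at $x$.
\item[(ii)] If $m(N)=0$, then $\int_0^\infty\bP_m\{X_t\in N\}\,dt=0$.
\item[(iii)] For a.e.~$t\geq0$, under $\bP_m$ the conditional law of
$(X_{t+s})_{s\geq0}$ given $(X_s)_{s\leq t}$ is $\bP_{X_t}$.
\end{itemize}
\end{definition}
The essential point in (iii) is that $\bP_x$ does not depend on $t$.
Condition (ii) makes the definition insensitive to changes of $f$, or of
$\bP_x$, on an $m$-null set.

\begin{remark}\label{r:1}{\rm
A regular Markov flow provides a linear and positive way of solving the
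continuity equation
\begin{equation}\label{ce}
\partial_t\mu_t+\dv(f\mu_t)~=~0.
\end{equation}
For $p>0$, let $\sigma R_p=\int_0^\infty e^{-pt}\sigma P_t\,dt$. By (ii) these
operators act on $L^1(m)$, by (iii) they satisfy the resolvent identity, and
by (i) the measure $u=\sigma R_p$ solves $pu+\dv(fu)=\sigma$.

Next, let $\nu=mR_1$ and fix any $t\geq0$. Since (iii) holds at times $s$ and
$s+t$ for a.e.~$s$, integration in $s$ shows that $\nu P_t\leq e^t\nu$ and that
$\bP_\nu$ has the Markov property at time $t$. Hence $(P_t)_{t\geq 0}$ is a
semigroup of positive, mass-preserving operators on $L^1(\nu)$, whose orbits
solve (\ref{ce}). Almost every path lies in the set $\{d\nu/dm>0\}$ at
almost every time. The exceptional times in (iii) concern only paths which
start outside this set.}
\end{remark}

If a regular Markov flow exists, then $\mu_t=mP_t$ is a positive solution of
(\ref{ce}) such that
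\begin{equation}\label{nc}
\mu_0~=~m,\qquad\qquad\int_0^\infty e^{-t}\mu_t\,dt~\ll~m .
\end{equation}
Our main result, Theorem~\ref{t:main}, is the converse: {\it if (\ref{ce}) has
one positive solution satisfying (\ref{nc}), then (\ref{ode}) has a regular
Markov flow.} For divergence-free fields we obtain more.
\begin{itemize}
\item Every bounded divergence-free field has a regular Markov flow,
relative to Lebesgue measure. On $\T^d$, given $\ve>0$, one can arrange that
$\nu P_t\leq e^{\ve t}\nu$ for a measure $\nu$ within distance $\ve$ of Lebesgue
measure in total variation (Theorem~\ref{t:div}).
\item If moreover $f$ is continuous and the boundary of $f^{-1}(0)$ is thin, there is a
Markov semigroup which preserves Lebesgue measure on $\T^d$ exactly
(Theorem~\ref{t:exact}). If $f\in C^\alpha$ with $\alpha>1/(d+1)$, this applies
to $f+v$ for almost every constant vector $v$. In dimension three the
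Kolmogorov exponent $1/3$ is thus included.
\end{itemize}
We do not prove that exact incompressibility can be achieved for every
bounded divergence-free field. Nor do we prove that, in general, the
exceptional times in (iii) can be removed.

\begin{example}{\rm
On $\R^2$, let $f(x)=x/|x|$ if $x_1>0$, $f(x)=-x/|x|$ if $x_1<0$, and $f(x)=0$
if $x_1=0$. Every point of the left half plane reaches the origin in finite
time. Under a deterministic semigroup, defined at all points, these
trajectories all continue along the one solution assigned to the origin.
This solution is contained in a ray, so (ii) fails for Lebesgue measure. A
regular Markov flow is obtained by leaving the origin at once, along a
uniformly distributed ray of the right half plane.}
\end{example}

The Markov property is not preserved under weak limits, so that the theorem
does not follow by approximating $f$. Our substitute for the order of the
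real line is a {\it clock}. This is a measurable function of the position
which increases along trajectories, except for resets occurring at a finite
rate. If the clock is used as the time variable, transition probabilities
which depend on time become functions of the position alone. A clock need
not exist, because trajectories can make arbitrarily small loops. We remove
these loops by a convex minimization problem, whose Lagrange multiplier
supplies a clock outside a set that few trajectories enter. The procedure
is then repeated inside this set.

The paper is organized as follows. Section~\ref{s:2} recalls the
superposition principle and derives an auxiliary selection result, in which
the transition probabilities may depend on time. In Section~\ref{s:3} a
measure with a clock is decomposed into arcs of solutions. These arcs are
joined into a time-homogeneous process in Section~\ref{s:4}. Clocks are
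constructed in Section~\ref{s:5}, and the main theorems are proved in
Section~\ref{s:6}.

For fields with Sobolev or $BV$ regularity, a deterministic regular flow is
provided by \cite{DPL,Amb}. Without such regularity uniqueness fails
\cite{Aiz,Dep}, and a measure-preserving selection of solutions need not
exist \cite{Pap}. When the set of solutions is compact, Krylov's method
\cite{Kr,CK} selects a semigroup, but gives no control on concentration.
The superposition principles of \cite{Sm,AGS} control concentration, but do
not give the Markov property. For divergence-free fields, contraction
semigroups on $L^2$ were obtained in \cite{Pan}, with no claim of positivity.
The works closest to ours construct Markov processes with time-dependent
transitions and given marginals. Following Kellerer \cite{Ke}, Boubel and
Juillet \cite{BJ1,BJ2} treated the continuity equation on the line. Pitcho
\cite{Pit} proved existence and uniqueness for divergence-free fields which
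are $BV$ away from a closed countable set of times. See also \cite{ABG}.

Several ideas are borrowed. Concatenation of path measures is used as in
\cite{Ke,BJ1}, and the passage to a minimal set for a separately continuous
operation goes back to Ellis \cite{El}. The duality in Section~\ref{s:5} is
akin to the one between invariant currents and transverse forms in
\cite{Su}, and to congested transport \cite{CJS}. Section~\ref{s:4} is a
variant of the piecing-out construction of \cite{INW}.

Throughout, $\|\cdot\|$ denotes the total variation norm of a measure, and
$Z=f^{-1}(0)$.

\section{Superposition and a time-dependent selection}
\label{s:2}

Let $I$ be a compact interval, let $E=\Omega\times\R$, and let
$b:I\times E\mapsto\R^{d+1}$ be bounded and Borel. We use the following form
of Lemma~8.1.2 and Theorem~8.2.1 in \cite{AGS}. The case of the torus
reduces to the Euclidean one by embedding $\T^d$ in $\R^{2d}$.

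\begin{theorem}\label{t:sup}
Let $(\mu_r)_{r\in I}$ be a Borel family of probability measures on $E$,
solving $\partial_r\mu_r+\dv(b\mu_r)=0$ in the sense of distributions.
After a change on a null set of times, $r\mapsto\mu_r$ is narrowly continuous.
Moreover, the set $\K$ of laws on $C(I;E)$ which have marginals $\mu_r$ and are
concentrated on solutions of $\dot Y=b(r,Y)$ is nonempty.
\end{theorem}

A law is {\it Markov at $r$} if the parts of the path before and after time $r$
are conditionally independent given $Y_r$. We write
$\F_r=\sigma(Y_s\,;\,s\leq r)$.

\begin{proposition}\label{p:sel}
The set $\K$ contains a law which is Markov at a.e.~$r\in I$.
\end{proposition}

{\bf Proof.} {\bf 1.} The paths are uniformly Lipschitz and the marginals are
fixed, so $\K$ is tight. Since $b$ can be approximated in $L^1(d\mu_r\,dr)$ by
continuous functions, for $\vp\in C^1_c(E)$ the expectation of
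$\big|\vp(Y_r)-\vp(Y_s)-\int_s^r b\cdot\nabla\vp\,\big|$ is continuous on the
set of laws with marginals $\mu_r$. Hence $\K$ is compact and metrizable.

For $P,P'\in\K$ and $s\in I$, let $P*_sP'\in\K$ be the law which agrees with
$P$ before time $s$, agrees with $P'$ after time $s$, and is Markov at $s$.
If $F,G$ are bounded continuous functions of the path before and after $s$,
respectively, then
$$\E_{P*_sP'}[FG]~=~\E_P[F\,g(Y_s)],\qquad\quad g(y)=\E_{P'}[G\,|\,Y_s=y].$$
Approximating $g$ in $L^1(\mu_s)$ by continuous functions, we see that
$P*_sP'$ is continuous in $P$ for fixed $P'$. By symmetry, it is continuous in
$P'$ for fixed $P$. A nonempty closed subset of $\K$ will be called
{\it stable} if it is closed under all the operations $*_s$. By compactness
and Zorn's lemma, there is a minimal stable set $\K_0$.
\medskip

{\bf 2.} A {\it test} is a pair $(u,g)$, with $u\in I$ and $g:E\mapsto\R$ bounded
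and Borel. For a finite list $\cT$ of tests, define
$$d(r,P)=\sum_{(u,g)\in\cT,\ u\geq r}
\Big(\big\|\E_P[g(Y_u)|\F_r]\big\|_2^2-\big\|\E_P[g(Y_u)|Y_r]\big\|_2^2\Big),
\qquad D_\cT(P)=\int_Id(r,P)\,dr .$$
All terms are nonnegative. The first norm is monotone in $r$ and the second
is lower semicontinuous in $r$, so $d$ is measurable.

Consider the law $P*_sP'$. For $r\geq s$, conditioning on $\F_r$ amounts to
conditioning, under $P'$, on the path during $[s,r]$. Therefore
\begin{equation}\label{dm}
d(r,P*_sP')~\leq~d(r,P')\qquad\hbox{for } r\geq s.
\end{equation}
For $r\leq s$, the number $d(r,P*_sP')$ equals the corresponding quantity for $P$
and the list $\cT'$, in which every test $(u,g)$ with $u>s$ is replaced by
$\big(s,\E_{P'}[g(Y_u)|Y_s=\cdot\,]\big)$. The list $\cT'$ does not depend on $P$, and
\begin{equation}\label{Dsub}
D_\cT(P*_sP')~\leq~D_{\cT'}(P)+D_\cT(P').
\end{equation}

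{\bf 3.} We claim that $\inf_{\K_0}D_\cT=0$. Let $C=\sum_\cT\sup g^2$ and
$\ve>0$. Start with any $P^0\in\K_0$ and $r_0=\max I$. Given $P^j$ and $r_j$, let
$B_j=\{r<r_j\,;\ d(r,P^j)>\ve\}$. If $B_j$ has measure $\leq\ve^2$, we stop.
Otherwise we choose $r_{j+1}\in B_j$ within distance $\ve^2$ of $\sup B_j$, and set
$P^{j+1}=P^j*_{r_{j+1}}P^j$. The numbers
$a_j=\sum_\cT\|\E_{P^j}[g(Y_u)|\F_{r_j}]\|_2^2$ satisfy $a_0\leq C$ and
$$a_{j+1}~=~\sum_\cT\big\|\E_{P^j}[g(Y_u)|\F_{r_{j+1}}]\big\|_2^2-d(r_{j+1},P^j)
~\leq~a_j-\ve .$$
Hence the procedure stops at some $k\leq C/\ve$. By (\ref{dm}), the set where
$d(\cdot,P^k)>\ve$ has measure at most $(k+1)\ve^2$. This gives
$D_\cT(P^k)\leq|I|\ve+C(C\ve+\ve^2)$, proving the claim.
\medskip

{\bf 4.} Let $\K_1$ be the intersection, over all $\cT$ and all $\ve>0$, of the
closures of the sets $\{P\in\K_0\,;\ D_\cT(P)<\ve\}$. By step {\bf 3} and
compactness, $\K_1$ is nonempty.

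To see that it is stable, take $P,P'\in\K_1$ and fix $s,\cT,\ve$. In $\K_0$,
choose $P'_j\to P'$ with $D_\cT(P'_j)<\ve/2$. For each $j$, let $\cT_j'$ be the
list associated with $P_j'$ in step {\bf 2}, and choose $P_{j,k}\to P$ as
$k\to\infty$, with $D_{\cT_j'}(P_{j,k})<\ve/2$. By (\ref{Dsub}),
$D_\cT(P_{j,k}*_sP'_j)<\ve$. Letting first $k\to\infty$ and then $j\to\infty$,
these laws converge to $P*_sP'$. Hence $\K_1$ is stable, and by minimality
$\K_1=\K_0$.
\medskip

{\bf 5.} Let $\cT$ consist of one test $(u,g)$, with $g$ continuous. Write
$D_\cT=A-B$, where $A$ and $B$ are the integrals over $r\leq u$ of the two
squared norms. Each squared norm is the supremum of
$2\E_P[Fg(Y_u)]-\E_P[F^2]$ over a class of bounded continuous functions $F$. By
Fatou's lemma, $A$ and $B$ are lower semicontinuous. By Baire's theorem, $B$ is
continuous at all points of a residual subset of $\K_0$. If $P$ is such a point,
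step {\bf 4} provides $P_j\to P$ in $\K_0$ with $D_\cT(P_j)\to0$, and therefore
$$A(P)~\leq~\liminf_{j\to\infty} A(P_j)~=~\lim_{j\to\infty} B(P_j)~=~B(P).$$
Thus $D_\cT=0$ on a residual set.

We can now choose one $P\in\K_0$ for which this holds for all rational $u$ and all $g$
in a countable family which determines measures. Since paths are continuous,
there is a set $J\subset I$ of full measure such that
$\E_P[g(Y_u)|\F_r]=\E_P[g(Y_u)|Y_r]$ for all $r\in J$, all $u\geq r$, and all
bounded Borel $g$. By induction, if $r<u_1<\cdots<u_k$ belong to $J$, then
$\E_P[\prod_ig_i(Y_{u_i})|\F_r]$ is a function of $Y_r$. As $J$ is dense, $P$ is
Markov at every $r\in J$.
\endproof

\section{Measures with a clock}
\label{s:3}

\begin{definition}\label{d:clock}
A {\bf clock} for a finite positive measure $\nu$ on $\Omega$ consists of a
bounded Borel function $\ell$ and a real-valued Borel function $c\in L^1(\nu)$, with
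$\inf c>0$, such that
\begin{equation}\label{clock}
\Big|\int\big(f\cdot\nabla_x\Psi+c\,\partial_r\Psi\big)(x,\ell(x))\,d\nu(x)\Big|
~\leq~C\sup|\Psi|
\end{equation}
for some constant $C$ and all $\Psi\in C^1_c(\Omega\times\R)$.
\end{definition}
Informally, $\ell$ grows at rate $c$ along trajectories. The constant $C$ bounds the
flux of those which begin, end, or have their clock reset.

By an {\it arc} we mean a solution $\gamma:[0,T]\mapsto\Omega$ of (\ref{ode}), with
$0<T=T(\gamma)<\infty$. For $0<s<T$, we denote by $\gamma_s^-$ its restriction to
$[0,s]$, and by $\gamma_s^+$ the arc $\gamma(s+\cdot)$ defined on $[0,T-s]$.

\begin{lemma}\label{l:arcs}
Let $\nu$ have a clock. Then there exist a finite measure $\eta$ on arcs, and a Borel family
$(K_x)_{x\in\Omega}$ of probability measures on arcs, with the following
properties.
\begin{itemize}
\item[(a)] The images $\alpha^+,\alpha^-$ of $\eta$ under $\gamma\mapsto\gamma(0)$ and
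$\gamma\mapsto\gamma(T)$ satisfy $\alpha^+-\alpha^-=\dv(f\nu)$.
\item[(b)] The image of the measure $ds\,d\eta(\gamma)$, $0<s<T(\gamma)$, under
$(s,\gamma)\mapsto\gamma(s)$ is $\nu$.
\item[(c)] For all Borel functions $F,G\geq0$, writing $K_x(G)=\int G\,dK_x$,
$$\int\!\!\int_0^TF(\gamma_s^-)\,G(\gamma_s^+)\,ds\,d\eta
~=~\int\!\!\int_0^TF(\gamma_s^-)\,K_{\gamma(s)}(G)\,ds\,d\eta .$$
\end{itemize}
\end{lemma}

{\bf Proof.} {\bf 1.} We can assume $\nu\neq0$. Let $M$ be the image of $c\nu$
under $x\mapsto(x,\ell(x))$. By (\ref{clock}), there is a finite signed measure
$\beta=\beta^+-\beta^-$ on $E=\Omega\times\R$, written in its Jordan
decomposition, such that
\begin{equation}\label{beta}
\int\Big({f\over c}\cdot\nabla_x\Psi+\partial_r\Psi\Big)\,dM~=~-\int\Psi\,d\beta .
\end{equation}
Choose a compact interval $I=[r_-,r_+]$ whose interior contains the closure of
the range of $\ell$. Then $\beta$ is supported in $\Omega\times\,]r_-,r_+[\,$. Since
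all measures are finite, a cutoff argument allows test functions depending
on $x$ only, or on $r$ only. The former show that the $x$-marginal of $\beta$ is
$\dv(f\nu)$. The latter show that the $r$-marginal of $M$ has a density of bounded
variation. In particular $dM=dM_r(x)\,dr$.

Denoting points of $E$ by $(x,q)$, define
$$\mu_r=M_r\otimes\delta_r+\beta^+\big|_{\{q>r\}}+\beta^-\big|_{\{q<r\}},
\qquad
b(r,x,q)=\begin{cases}\big(f(x)/c(x),\,1\big)&\hbox{if } q=r,\\ 0&\hbox{if } q\neq r.\end{cases}$$
Let $\vp\in C^1_c(E)$ and $\theta\in C^1_c(\,]r_-,r_+[\,)$. Using (\ref{beta}) with
$\Psi=\theta(r)\vp(x,r)$, we find
$$\int\theta'(r)\!\int\vp\,d\mu_r\,dr
=\int\theta'\vp\,dM+\int\theta\vp\,d\beta
=-\int\theta(r)\!\int b\cdot\nabla\vp\,d\mu_r\,dr .$$
Hence $\mu_r$ solves the continuity equation for the bounded field $b$. Its total
mass is a positive constant. Moreover $\mu_r=\beta^+$ near $r_-$ and
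$\mu_r=\beta^-$ near $r_+$. After a normalization, Proposition~\ref{p:sel} yields a finite measure $P$ on
solutions $Y_r=(x_r,q_r)$ of $\dot Y=b(r,Y)$ which has these marginals and is
Markov at a.e.~$r$.
\medskip

{\bf 2.} Along a.e.~path, $q_r-r$ is nonincreasing, positive at $r_-$ and negative
at $r_+$. It therefore vanishes on a compact interval $[r',r'']$, outside which
$Y$ does not move. Since $\beta^+$ and $\beta^-$ are mutually singular, we have
$Y_{r_-}\neq Y_{r_+}$ and hence $r'<r''$, almost surely. The change of variable
$$s~=~\int_{r'}^r{dz\over c(x_z)},\qquad\qquad\gamma(s)~=~x_r,$$
turns the path into an arc. Let $\eta$ be the image of $P$ under this map. Then
$\alpha^\pm$ are the $x$-marginals of $\beta^\pm$, which gives (a). For $g\geq0$,
$$\int\!\!\int_0^Tg(\gamma(s))\,ds\,d\eta
=\int_I\!\int{\bf 1}_{\{q_r=r\}}{g(x_r)\over c(x_r)}\,dP\,dr
=\int{g\over c}\,dM=\int g\,d\nu ,$$
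which gives (b).
\medskip

{\bf 3.} Let $K_x$ be the conditional law of $\gamma_s^+$ given $\gamma(s)=x$, under
$ds\,d\eta$. Take $F,G$ bounded. On the set $\{r'<r<r''\}$, write
$F(\gamma_s^-)=F_r$ and $G(\gamma_s^+)=G_r$. These are functions of the path $Y$
before and after $r$, respectively.

The key fact is that $r=\ell(x_r)$ almost everywhere on this set, because $M$ is
concentrated on the graph of $\ell$. Any bounded function $H(r,x_r)$ is thus a
function of $x_r$ alone, and the definition of $K_x$ yields
$$\int_I\!\int{\bf 1}_{\{q_r=r\}}{H(r,x_r)\over c(x_r)}\,
\big(G_r-K_{x_r}(G)\big)\,dP\,dr~=~0 .$$
Hence, for a.e.~$r$, the conditional expectation of $G_r$ given $Y_r$ is
$K_{x_r}(G)$ on $\{q_r=r\}$. By the Markov property at $r$, the same is true for
the conditional expectation given $\F_r$. Multiplying by $F_r/c(x_r)$ and
integrating, we obtain (c).
\endproof

\section{Joining the arcs into a Markov process}
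\label{s:4}

Countably many measures with clocks can be combined into one process,
provided that the total flux between them is finite. The fluxes are allowed
to be unbalanced by a term of the form $\Lambda\nu$.

\begin{proposition}\label{p:glue}
Let $\nu_k$, $k\geq0$, be mutually singular measures on $\Omega\setminus Z$, each having a
clock. Assume that $\nu=\sum_k\nu_k$ is finite and that
$\sum_k\|\dv(f\nu_k)\|<\infty$. Let $\Lambda\geq0$, and let $\zeta$ be a finite positive
measure concentrated on $Z$, such that
$$\xi~\doteq~\Lambda\nu+\zeta+\dv(f\nu)~\geq~0,\qquad\quad
\nu+\zeta~\ll~m,\qquad\quad m\big|_{\Omega\setminus Z}~\ll~\nu+\xi .$$
Then there exists a regular Markov flow relative to $m$, under which the points
of $Z$ do not move. If $\zeta=0$, then for every $t\geq0$ one has
$\nu P_t\leq e^{\Lambda t}\nu$, and $\bP_\nu$ has the Markov property at time $t$.
\end{proposition}

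{\bf Proof.} {\bf 1.} Let $\eta_k,\alpha_k^\pm,K^k_x$ be given by
Lemma~\ref{l:arcs}. Set $\alpha_k=\alpha_k^+\wedge\alpha_k^-$ and
$\delta_k^\pm=\alpha_k^\pm-\alpha_k$. By (a), $\delta_k^\pm$ are the positive and negative
parts of $\dv(f\nu_k)$. We can thus define a finite measure
\begin{equation}\label{tau}
\tau~\doteq~\sum_k\delta_k^++\Lambda\nu+\zeta~=~\sum_k\delta_k^-+\xi .
\end{equation}
Choose disjoint Borel sets $S_k\subset\Omega\setminus Z$ such that $\nu_k$ is concentrated
on $S_k$ and $m|_{S_k}\ll\nu_k$. Call $S$ their union. A particle runs through a
sequence of arcs, each carrying an index, according to the following rules.
\begin{itemize}
\item[{\bf (R1)}] To {\it start} an arc of index $k$ at $x$ means to draw it from $\eta_k$,
conditioned on $\gamma(0)=x$. To {\it resume} at $x\in S_k$ means to draw an arc from
$K^k_x$. This arc also has index $k$.
\item[{\bf (R2)}] When an arc of index $k$ ends at $x$, a new arc of index $k$ is started at
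$x$ with probability $(d\alpha_k/d\alpha_k^-)(x)$. Otherwise the particle enters the
{\it junction} at $x$.
\item[{\bf (R3)}] From the junction at $x$, the particle starts an arc of index $k$ with
probability $(d\delta_k^+/d\tau)(x)$, resumes with probability
$\Lambda(d\nu/d\tau)(x)$, and stops forever with probability $(d\zeta/d\tau)(x)$.
\end{itemize}
The last two densities are taken to vanish outside $S$ and outside $Z$, respectively.
Let $\bP_x$ be the law of the particle which initially resumes if $x\in S$, stops
if $x\in Z$, and enters the junction at $x$ in all other cases.
\medskip

{\bf 2.} Fix $p>\Lambda$. Launch particles by resuming, with initial distribution
$(p-\Lambda)\nu$, and also from the junction, with initial distribution $\xi$. For each
type of event, its {\it intensity} is the expected sum of the measures $e^{-pt}\delta_x$
over all times $t$ and points $x$ at which the event occurs. We claim that
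\begin{equation}\label{int}
\hbox{starts of index $k$}\leq\alpha_k^+,\qquad
\hbox{resumptions}\leq p\nu,\qquad
\hbox{junction visits}\leq\tau,\qquad
\hbox{stops}\leq\zeta .
\end{equation}
We argue by induction on the number of arcs. Suppose that the first two bounds
hold when only the first $j$ arcs are counted, as is trivially the case for $j=0$.
By (b) and (c), resuming with distribution $\nu_k$ produces the arc $\gamma_s^+$ under
$ds\,d\eta_k$. Hence the ends of those among the first $j$ arcs which have index $k$
have intensity at most
$$\int\Big(e^{-pT}+\int_0^Tp\,e^{-p(T-s)}\,ds\Big)\,\delta_{\gamma(T)}\,d\eta_k
~=~\alpha_k^- .$$
By {\bf (R2)}, these ends produce at most $\alpha_k$ starts and $\delta_k^-$ junction visits.
Adding the initial visits $\xi$, by (\ref{tau}) we have at most $\tau$ junction visits. By
{\bf (R3)}, they produce at most $\delta_k^+$ starts of index $k$, $\Lambda\nu$ resumptions and
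$\zeta$ stops. Since $\alpha_k+\delta_k^+=\alpha_k^+$ and $\Lambda\nu+(p-\Lambda)\nu=p\nu$, the bounds
hold for the first $j+1$ arcs. This proves (\ref{int}). It also shows that,
almost surely, the rules are applied only at points where they are defined.

In the same way, the time spent along arcs, weighted by $e^{-pt}$, is
distributed in space according to a measure not larger than
\begin{equation}\label{occ}
\sum_k\int\!\!\int_0^T\Big(e^{-pt}+\int_0^tp\,e^{-p(t-s)}\,ds\Big)\,
\delta_{\gamma(t)}\,dt\,d\eta_k~=~\nu .
\end{equation}

{\bf 3.} Since $\tau$ is finite, a particle almost surely visits the junction only
finitely many times in any bounded time interval. Between two visits, all arcs
have the same index $k$, and $\alpha_k^+$ is finite. Hence only finitely many arcs occur
in bounded time, and the path is a solution of (\ref{ode}) for all $t\geq0$.

By assumption, $m|_S\ll\nu$, while the restriction of $m$ to the complement of $S\cup Z$
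is absolutely continuous with respect to $\xi$. The conclusions of step {\bf 2} about
null sets thus apply to $\bP_m$. This proves (i) in Definition~\ref{d:1}. Condition (ii)
follows from (\ref{occ}), from the bound on stops, and from $\nu+\zeta\ll m$. On the
null set of points $x$ where the construction fails, we define $\bP_x$ arbitrarily.
\medskip

{\bf 4.} To prove (iii), we say that a measure on arcs has property $(*)$ if it
satisfies the identity in Lemma~\ref{l:arcs}(c), with the kernel $K^k$.
Since $F$ may depend on $\gamma(0)$, property $(*)$ holds for $\eta_k$ conditioned on
$\gamma(0)=y$, for $\alpha_k^+$-a.e.~$y$.

It also holds for $K_y^k$, for $\nu_k$-a.e.~$y$. Indeed,
$$\int\!\!\int\!\!\int_0^TF(\gamma_s^-)G(\gamma_s^+)\,ds\,dK^k_y\,d\nu_k(y)
=\int\!\!\int_0^T\Big(\int_0^sF\big(\gamma(s'+\cdot)|_{[0,s-s']}\big)\,ds'\Big)
G(\gamma_s^+)\,ds\,d\eta_k .$$
The inner integral on the right is a function of $\gamma_s^-$. By (c) we can replace
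$G(\gamma_s^+)$ with $K^k_{\gamma(s)}(G)$, and again $F$ may depend on the initial point.

Now consider the measure $dt\,d\bP_m$, on the set where $t$ lies in the interior of
the $j$-th arc. Condition on all that happened before this arc was drawn. By (\ref{int}),
its law almost surely has property $(*)$. Given the past up to time $t$, the remaining
part of the arc therefore has law $K^k_{X_t}$, where the index $k$ is determined by
$X_t\in S_k$. What happens afterwards depends only on $k$ and on the end point of the
arc. The conditional law of the whole future is thus $\bP_{X_t}$. The same is
trivially true if the particle has stopped. These cases cover almost every $t$, and
(iii) follows by Fubini's theorem.
\medskip

{\bf 5.} Finally let $\zeta=0$. Then (\ref{occ}) gives $(p-\Lambda)\,\nu R_p\leq\nu$ for every
$p>\Lambda$, and hence
$$p^j\,\nu R_p^{\,j}~\leq~\Big({p\over p-\Lambda}\Big)^j\nu .$$
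By (iii), the left hand side is the distribution of $X$ at the sum of $j$
independent exponential times of rate $p$. Taking $p=j/t$ and letting $j\to\infty$, by
continuity of the paths we obtain $\nu P_t\leq e^{\Lambda t}\nu$. Consequently, if $\bP_\nu$ has
the Markov property at times $s$ and $s'$, it has it at time $s+s'$. Since these times
form a set of full measure, every $t>0$ is such a sum.
\endproof

\section{Construction of clocks}
\label{s:5}

We shall use two standard results. The first is the minimax theorem
\cite[Chapter 6]{AE}: if $L(u,\vp)$ is convex and weakly lower semicontinuous in $u$ on a closed
convex subset of a Hilbert space, is concave in $\vp$ on a convex set, and
$L(\cdot,\vp_0)$ has weakly compact sublevel sets for some $\vp_0$, then
$\inf_u\sup_\vp L=\sup_\vp\inf_uL$. The second is Koml\'os' theorem \cite{Ko}: a bounded
sequence in $L^1$ has a subsequence whose arithmetic means converge almost everywhere.

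\begin{lemma}\label{l:step}
Let $\sigma$ be a finite positive measure on $\Omega\setminus Z$, with $\|\dv(f\sigma)\|<\infty$. Let
$0\leq\lambda<\Lambda$ and $\ve>0$. Then there exist mutually singular finite positive measures
$\nu,\sigma'\ll\sigma$ such that $\nu$ has a clock and, setting $\tilde\sigma=\nu+\sigma'$,
\begin{align}
\Lambda\tilde\sigma+\dv(f\tilde\sigma)~&\geq~\lambda\sigma+\dv(f\sigma),\label{s1}\\
\|\sigma'\|+\|\tilde\sigma-\sigma\|~&\leq~\ve,\label{s2}\\
\|\dv(f\nu)\|+\|\dv(f\sigma')\|~&\leq~\|\dv(f\sigma)\|+2\Lambda\|\tilde\sigma\|+\ve .\label{s3}
\end{align}
\end{lemma}

{\bf Proof.} {\bf 1.} In this proof $\|\cdot\|_2$ is the norm of $L^2(\sigma)$. The functions
$f\cdot\omega$, with $\omega\in C_c^\infty(\Omega;\R^d)$, are dense in $L^2(\sigma)$. Indeed, if $u$ is
orthogonal to all of them, then $uf\sigma=0$, and hence $u=0$. Given a small
$\ve_1>0$, we can therefore choose $\omega$ so that
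$$h~\doteq~f\cdot\omega-1\qquad\hbox{satisfies}\qquad\|h-1\|_2~\leq~\ve_1 .$$
For $0\leq u\in L^2(\sigma)$ and $0\leq\vp\in C^\infty_c(\Omega)$, define
$$L(u,\vp)~=~{1\over2}\|u-h\|_2^2-\int(\Lambda\vp-f\cdot\nabla\vp)\,u\,d\sigma
+\int(\lambda\vp-f\cdot\nabla\vp)\,d\sigma .$$
The supremum of $L(u,\vp)$ over $\vp$ is ${1\over2}\|u-h\|_2^2$ if the measure
$\tilde\sigma=u\sigma$ satisfies (\ref{s1}), and $+\infty$ otherwise. The densities satisfying
(\ref{s1}) form a closed convex set, which contains $u=1$. Let $\rho$ be the point of this
set closest to $h$, and put $\tilde\sigma=\rho\sigma$. Then
\begin{equation}\label{close}
\|\rho-h\|_2~\leq~\ve_1,\qquad\qquad\|\rho-1\|_2~\leq~2\ve_1 .
\end{equation}
The difference of the two sides in (\ref{s1}) is a positive measure, of total mass
$\Lambda\|\tilde\sigma\|-\lambda\|\sigma\|$. It follows that
\begin{equation}\label{dvt}
\|\dv(f\tilde\sigma)\|~\leq~\|\dv(f\sigma)\|+2\Lambda\|\tilde\sigma\| .
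\end{equation}

{\bf 2.} The function $\Gamma(\vp)=\min_uL(u,\vp)$ is concave, and $\Gamma(0)\geq0$. By the
minimax theorem, there is a sequence $\vp_j$ with
$0\leq\Gamma(\vp_j)\to{1\over2}\|\rho-h\|_2^2$. Since
$$0~\leq~\Gamma(\vp_j)~\leq~L(1,\vp_j)~\leq~{\ve_1^2\over2}-(\Lambda-\lambda)\int\vp_j\,d\sigma,$$
this sequence is bounded in $L^1(\sigma)$. By concavity, arithmetic means of a
subsequence are again maximizing. Using Koml\'os' theorem, we can thus assume that
$\vp_j\to\vp$ almost everywhere, where $\vp\geq 0$ is a Borel function with
\begin{equation}\label{small}
\int\vp\,d\sigma~\leq~{\ve_1^2\over2(\Lambda-\lambda)} .
\end{equation}
Let $g_j=h+\Lambda\vp_j-f\cdot\nabla\vp_j$, with positive and negative parts $g_j^\pm\geq0$. Up to a term
independent of $u$, one has $L(u,\vp_j)={1\over2}\|u-g_j\|_2^2$. The minimum is attained at
$u=g_j^+$, and
$${1\over2}\|\rho-g_j^+\|_2^2+\int\rho\,g_j^-\,d\sigma
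~=~L(\rho,\vp_j)-\Gamma(\vp_j)~\leq~{1\over2}\|\rho-h\|_2^2-\Gamma(\vp_j)~\to~0 .$$
Therefore $g_j\to\rho$ in $L^1(\tilde\sigma)$. In other words,
\begin{equation}\label{conv}
f\cdot\nabla\vp_j-\big(h-\rho+\Lambda\vp_j\big)~\to~0\qquad\hbox{in } L^1(\tilde\sigma).
\end{equation}

{\bf 3.} Set $a=h-\rho+\Lambda\vp$. Let $\Phi(x,y)$ be a bounded $C^1$ function on
$\Omega\times\R_+$, compactly supported in $x$ and independent of $y$ for $y\geq1$. We test
$\dv(f\tilde\sigma)$ with $\Phi(x,\Lambda\vp_j(x))$ and let $j\to\infty$. By (\ref{conv}) and
dominated convergence,
\begin{equation}\label{chain}
\Big|\int\big(f\cdot\nabla_x\Phi+\Lambda a\,\partial_y\Phi\big)(x,\Lambda\vp(x))\,d\tilde\sigma\Big|
~\leq~\|\dv(f\tilde\sigma)\|\,\sup|\Phi| .
\end{equation}
Consider the nondecreasing function
$W(\theta)=\Lambda\int_{\{\Lambda\vp<\theta\}}|a|\,d\tilde\sigma$. Choose
$\theta\in\,]{1\over4},{1\over2}[$ at which $W$ is differentiable and
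$W'(\theta)\leq4W({1\over2})$. We define
$$G=\{\Lambda\vp<\theta\},\qquad\quad\nu={\bf 1}_G\,\tilde\sigma,\qquad\quad
\sigma'={\bf 1}_{\Omega\setminus G}\,\tilde\sigma .$$
With $\psi=\min\{\Lambda\vp,1\}$, we have
$$\|\sigma'\|\leq4\|\psi\|_2\|\rho\|_2,\qquad
W(\tfrac12)\leq\Lambda\big(\|h-\rho\|_2+\|\psi\|_2\big)\|\rho\|_2,\qquad
\|\psi\|_2^2\leq\Lambda\int\vp\,d\sigma .$$
By (\ref{close}) and (\ref{small}), these quantities tend to zero with $\ve_1$. We fix $\ve_1$
so small that (\ref{s2}) holds and $4W'(\theta)\leq\ve$.

For small $w>0$, let $\Theta_w$ be a smooth nonincreasing function, equal to $1$ for
$y\leq\theta-w$ and to $0$ for $y\geq\theta$, with $|\Theta_w'|\leq2/w$. Then
\begin{equation}\label{cut}
\limsup_{w\to0}\int\big|\Lambda a\,\Theta_w'(\Lambda\vp)\big|\,d\tilde\sigma~\leq~2W'(\theta).
\end{equation}
In (\ref{chain}) take $\Phi=\chi_1(x)\Theta_w(y)+\chi_2(x)(1-\Theta_w(y))$, where
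$\chi_1,\chi_2\in C_c^1(\Omega)$ are bounded by $1$ in absolute value. Letting $w\to0$, we obtain
$$\Big|\int f\cdot\nabla\chi_1\,d\nu+\int f\cdot\nabla\chi_2\,d\sigma'\Big|
~\leq~\|\dv(f\tilde\sigma)\|+4W'(\theta).$$
Together with (\ref{dvt}), this proves (\ref{s3}).
\medskip

{\bf 4.} It remains to construct the clock. Divide $\Omega$ into cubes $Q$ of side $1/N$,
with centers $z_Q$. We take $N\geq 2$ so large that
$|f(x)|\,|\omega(x)-\omega(z_Q)|\leq{1\over4}$ for $x\in Q$. The images of $\tilde\sigma$ under the maps
$x\mapsto x_i$ mod $1/N$ are finite measures on a circle, hence differentiable almost
everywhere. After translating the grid, we can therefore assume that the
$w$-neighborhood of the union of all faces has $\tilde\sigma$-measure $O(w)$ as $w\to0$.

For $x\in G\cap Q$, define
$$\ell(x)=\omega(z_Q)\cdot(x-z_Q)-\vp(x),\qquad\qquad c(x)=f(x)\cdot\omega(z_Q)-a(x).$$
Outside $G$, set $\ell=0$ and $c=1$. Then $\ell$ is bounded and $c\in L^1(\nu)$. Recalling that
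$h=f\cdot\omega-1$, on $G\cap Q$ we find
$$c~=~f\cdot\big(\omega(z_Q)-\omega\big)+1+\rho-\Lambda\vp~\geq~{1\over4}\,.$$
Let $\chi_{Q,w}$ be a smooth function with values in $[0,1]$, supported in the interior
of $Q$, equal to $1$ at distance $\geq w$ from $\partial Q$, and with gradient $O(1/w)$. Given
$\Psi\in C_c^1(\Omega\times\R)$, we apply (\ref{chain}) to
$$\Phi(x,y)~=~\Theta_w(y)\sum_Q\chi_{Q,w}(x)\,
\Psi\Big(x,\ \omega(z_Q)\cdot(x-z_Q)-{y\over\Lambda}\Big).$$
Here $|\Phi|\leq\sup|\Psi|$. By (\ref{cut}) and the choice of the grid, the terms in which
a cutoff is differentiated are bounded by a constant times $\sup|\Psi|$, as $w\to0$.
The remaining terms converge to
$\int(f\cdot\nabla_x\Psi+c\,\partial_r\Psi)(x,\ell(x))\,d\nu$. This yields (\ref{clock}).
\endproof

\begin{proposition}\label{p:dec}
Let $\sigma,\lambda,\Lambda,\ve$ be as in Lemma~\ref{l:step}. Then there exist mutually singular
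measures $\nu_k\ll\sigma$, each having a clock, whose sum $\nu$ satisfies
$$\|\nu-\sigma\|\leq\ve,\qquad\quad\sum_k\|\dv(f\nu_k)\|<\infty,\qquad\quad
\Lambda\nu+\dv(f\nu)\geq\lambda\sigma+\dv(f\sigma).$$
\end{proposition}

{\bf Proof.} Choose $\lambda=\lambda_0<\lambda_1<\cdots<\Lambda$, and set $\ve_k=2^{-k-1}\ve$ and
$\sigma_0=\sigma$. By induction, apply Lemma~\ref{l:step} to $\sigma_k$, with parameters
$\lambda_k,\lambda_{k+1},\ve_k$, and call $\nu_k,\sigma_{k+1}$ the resulting measures. For $j>k$ we have
$\nu_j\ll\sigma_{k+1}\perp\nu_k$, so the $\nu_k$ are mutually singular. By (\ref{s2}),
$\|\sigma_{k+1}\|\leq\ve_k$, and
$$\|\nu-\sigma\|~\leq~\sum_k\|\nu_k+\sigma_{k+1}-\sigma_k\|~\leq~\ve .$$
Summing (\ref{s3}) over $k$, the terms $\|\dv(f\sigma_k)\|$ with $k\geq1$ cancel, and we obtain
$$\sum_k\|\dv(f\nu_k)\|~\leq~\|\dv(f\sigma)\|+2\Lambda\big(\|\nu\|+\ve\big)+\ve .$$
Finally, summing (\ref{s1}) gives
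$$\sum_{j\leq k}\big(\Lambda\nu_j+\dv(f\nu_j)\big)+\lambda_{k+1}\sigma_{k+1}+\dv(f\sigma_{k+1})
~\geq~\lambda\sigma+\dv(f\sigma).$$
As $k\to\infty$, the last two terms on the left tend to zero in the sense of distributions.
\endproof

\section{Characterization of the ODEs having a regular Markov flow}
\label{s:6}

\begin{theorem}\label{t:main}
Let $f$ satisfy {\bf (A)}, and let $m$ be a finite positive Borel measure on $\Omega$. The
following are equivalent.
\begin{itemize}
\item[(I)] The ODE (\ref{ode}) has a regular Markov flow relative to $m$.
\item[(II)] The continuity equation (\ref{ce}) has a narrowly continuous solution
$(\mu_t)_{t\geq0}$, consisting of finite positive measures, which satisfies (\ref{nc}).
\item[(III)] For some $\lambda>0$, there is a finite positive measure $u\ll m$ such that
$$\lambda u+\dv(fu)~=~\lambda m .$$
\end{itemize}
\end{theorem}

{\bf Proof.} If (I) holds, then $\mu_t=mP_t$ has the properties in (II). If (II) holds,
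then the mass of $\mu_t$ is constant, and $u=\int_0^\infty e^{-t}\mu_t\,dt$ satisfies (III) with $\lambda=1$.

Now assume (III). Let $\sigma={\bf 1}_{\Omega\setminus Z}\,u$ and $\zeta=\lambda{\bf 1}_Z\,u$. Since $f\sigma=fu$,
$$\lambda\sigma+\dv(f\sigma)~=~\lambda m-\zeta .$$
In particular $\dv(f\sigma)$ is a finite measure. Take any $\Lambda>\lambda$, and let $\nu_k$ and $\nu$ be
given by Proposition~\ref{p:dec}. Then $\nu+\zeta\ll m$ and
$$\xi~=~\Lambda\nu+\zeta+\dv(f\nu)~\geq~\lambda m .$$
All assumptions of Proposition~\ref{p:glue} are satisfied, and (I) follows.
\endproof

\begin{theorem}\label{t:div}
Let $f$ satisfy {\bf (A)} and $\dv f=0$. Then (\ref{ode}) has a regular Markov flow,
relative to any finite measure equivalent to Lebesgue measure.

If $\Omega=\T^d$ and $m$ is Lebesgue measure, then for every $\ve>0$ the flow can be chosen with
the following additional property. There is a positive measure $\bar\nu\ll m$ with
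$\|\bar\nu-m\|\leq\ve$ such that, for every $t\geq0$, one has
$\bar\nu P_t\leq e^{\ve t}\bar\nu$ and $\bP_{\bar\nu}$ has the Markov property at time $t$.
\end{theorem}

{\bf Proof.} Definition~\ref{d:1} depends only on the null sets of $m$. We can thus assume
that $m$ has a bounded, strictly positive density. Solve (\ref{ce}) with this initial
density and with $f$ replaced by its mollifications. These fields are divergence-free and
uniformly bounded, so the solutions are uniformly bounded and locally in time tight.
Any weak$^*$ limit satisfies (II).

For the second statement, apply Proposition~\ref{p:dec} with
$\sigma={\bf 1}_{\Omega\setminus Z}\,m$, $\lambda=\ve/2$ and $\Lambda=\ve$. Since $\dv(f\sigma)=0$, we have
$\Lambda\nu+\dv(f\nu)\geq\lambda\sigma$. Proposition~\ref{p:glue} now applies with $\zeta=0$, and we take
$\bar\nu=\nu+{\bf 1}_Z\,m$.
\endproof

For continuous fields, clocks are available in a neighborhood of every point outside $Z$. If little flux
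passes near $Z$, no loops need to be removed. Below, $\cH^s$ denotes Hausdorff measure.

\begin{theorem}\label{t:exact}
Let $f$ be a continuous divergence-free field on $\T^d$, and let $m$ be Lebesgue measure.
Assume that either $\cH^{d-1}(\partial Z)<\infty$, or else $f\in C^\alpha$ and
$\cH^{d-1+\alpha}(\partial Z)=0$ for some $0<\alpha<1$. Then there is a regular Markov flow such that,
for every $t\geq0$, one has $mP_t=m$ and $\bP_m$ has the Markov property at time $t$.
\end{theorem}

{\bf Proof.} {\bf 1.} The set $\partial Z$ is compact, and $f$ vanishes on it. Under either assumption, it
can be covered by finitely many arbitrarily small open balls $B(x_i,r_i)$, with $x_i\in\partial Z$,
so that $\sum_ir_i^{d-1}\sup_{B(x_i,Cr_i)}|f|$ is arbitrarily small. Here $C$ is any fixed
constant. Cover each ball by a bounded number of closed dyadic cubes of comparable size,
and retain the maximal ones. Their union $U$ is a neighborhood of $\partial Z$. By the
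divergence theorem, valid for continuous divergence-free fields by mollification,
$$\|\dv(f{\bf 1}_U\,m)\|~\leq~\sum_Q\int_{\partial Q}|f|\,d\cH^{d-1}$$
is arbitrarily small. We thus obtain finite unions of closed dyadic cubes
$\T^d=U_0\supset U_1\supset\cdots$, all neighborhoods of $\partial Z$, with
$\bigcap_kU_k=\partial Z$ and $\|\dv(f{\bf 1}_{U_k}m)\|\leq2^{-k}$.
\medskip

{\bf 2.} Let $\nu_k$ be the restriction of $m$ to $U_k\setminus(U_{k+1}\cup Z)$. Then
$\sum_k\nu_k={\bf 1}_{\Omega\setminus Z}\,m$ and $\sum_k\|\dv(f\nu_k)\|<\infty$.

The closure of $U_k\setminus U_{k+1}$ does not meet $\partial Z$. Subdivide it into small dyadic cubes $Q$,
with centers $z_Q$. Each of them is either contained in $Z$ or disjoint from $Z$. On those of
the second kind $|f|$ is bounded below and, if the cubes are small enough, so is
$f\cdot f(z_Q)$. On these cubes we set
$$\ell(x)=f(z_Q)\cdot(x-z_Q),\qquad\qquad c(x)=f(x)\cdot f(z_Q),$$
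and elsewhere $\ell=0$, $c=1$. The divergence theorem, applied on each cube to
$\Psi(x,\ell(x))f(x)$, gives (\ref{clock}). Hence every $\nu_k$ has a clock.

Proposition~\ref{p:glue}, with $\Lambda=0$ and $\zeta=0$, yields a regular Markov flow with
$mP_t\leq m$ and the Markov property at all times. Equality holds because the two measures have the same mass.
\endproof

\begin{corollary}\label{c:shift}
Let $f\in C^\alpha(\T^d)$ be divergence-free, with ${1\over d+1}<\alpha<1$. Then, for
a.e.~$v\in\R^d$, the ODE $\dot x=f(x)+v$ has a time-homogeneous Markov semigroup which
preserves Lebesgue measure and whose sample paths are solutions.
\end{corollary}

{\bf Proof.} Divide $\T^d$ into $N^d$ cubes of side $1/N$, and let $n_N(v)$ be the number of
those which meet the set $\{f=-v\}$. The image under $f$ of each cube has measure
$O(N^{-\alpha d})$. Therefore
$$\int_{\R^d}n_N(v)\,N^{-(d-1+\alpha)}\,dv~=~O\big(N^{1-\alpha(d+1)}\big)~\to~0 .$$
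By Fatou's lemma, $\cH^{d-1+\alpha}(\{f=-v\})=0$ for a.e.~$v$, and Theorem~\ref{t:exact} applies.
\endproof

\end{document}
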